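\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Extremals for the Moser--Trudinger inequality\\ on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the critical Moser--Trudinger supremum
$$\sup_{u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_N\le1}\ \int_\Omega\bigg(e^{\alpha_N|u|^{\frac N{N-1}}}-\sum_{j=0}^{N-2}\frac{\alpha_N^j|u|^{\frac{jN}{N-1}}}{j!}\bigg)dx$$
on any open set $\Omega\subset\R^N$, $N\ge2$, for which it is finite, and prove that maximizing sequences can lose mass only by translation. Hence extremals exist on all such sets which are periodic or Steiner symmetric, in particular on slabs and cylinders in every dimension. We determine exactly which convex domains have an extremal, and we bound all extremals by a constant depending only on $N$.\\
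On manifolds we find a sharp threshold. For a finitely generated amenable group $\Gamma$, all $N$-dimensional $\Gamma$-periodic domains satisfying Poincar\'e's inequality have an extremal if and only if $\Gamma$ has polynomial growth of degree less than $2(N-1)$.
\end{abstract}

\section*{Introduction}
This paper deals with the existence of extremals for the inequality of Trudinger \cite{Tr} and Moser \cite{Mo} on domains of infinite measure.

Let $N\ge2$, $\alpha_N=N|\mathbb S^{N-1}|^{1/(N-1)}$ and
$$\Phi(t)=e^{\alpha_N|t|^{\frac N{N-1}}}-\sum_{j=0}^{N-2}\frac{\alpha_N^j|t|^{\frac{jN}{N-1}}}{j!},\qquad J(u)=\int\Phi(u).$$
Given a nonempty open subset $\Omega$ of $\R^N$, or of an $N$-dimensional Riemannian manifold, we call $u$ \emph{admissible} if $u\in W^{1,N}_0(\Omega)$ and $\|\nabla u\|_N\le1$. We set
$$S(\Omega)=\sup_{u\text{ admissible}}J(u),\qquad\lambda_1(\Omega)=\inf_{0\ne u\in W^{1,N}_0(\Omega)}\frac{\|\nabla u\|_N^N}{\|u\|_N^N}.$$
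An \emph{extremal} is an admissible function with $J(u)=S(\Omega)$. Battaglia and Mancini \cite{BM}, extending a planar theorem of Gi.~Mancini and Sandeep \cite{MS}, proved that for $\Omega\subset\R^N$ one has $S(\Omega)<\infty$ exactly when $\lambda_1(\Omega)>0$.

On bounded domains, extremals for Moser's inequality were found by Carleson and Chang \cite{CC}, Flucher \cite{Fl} and Lin \cite{Lin}. Y.~Li \cite{Li1,Li2} treated compact manifolds and truncated exponentials. On the whole space, with the full Sobolev norm in the constraint, existence is due to Ruf \cite{Ruf} and Li and Ruf \cite{LR}; see also Ishiwata \cite{Is}. For $S(\Omega)$ on domains of infinite measure, existence was proved in \cite{BM} for the strip $\R\times(-1,1)$. That proof uses the symmetries of the strip, its Riemann map and the explicit value of $\lambda_1$. Its authors raise the problem of other planar domains, such as $\{|x_2|<f(|x_1|)\}$ with $f$ nonincreasing, and of strips in higher dimension. As far as we know, these problems have remained open. For subcritical powers in place of $\Phi$, extremals on Steiner symmetric and on periodic sets were obtained recently by Brasco, Briani and Prinari \cite{BBP1,BBP2}. In that setting neither concentration nor vanishing competes with the supremum.

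We treat all Euclidean open sets at once. If $\lambda_1(\Omega)>0$, then every maximizing sequence for $S(\Omega)$ has a subsequence which converges after translations, with no loss in $J$. Moreover all extremals, on all domains, are bounded by a constant $C(N)$ (Theorem \ref{teo:eucl}). No regularity, symmetry or topological assumption is made. It follows that extremals exist on every periodic and on every Steiner symmetric domain with $\lambda_1>0$, which covers both families of examples above. A convex domain with $\lambda_1>0$ has an extremal if and only if it is bounded or a cylinder over a bounded set (Theorem \ref{teo:exist}).

We then ask which feature of $\R^N$ is responsible for this, and the answer is volume growth. On manifolds with bounded geometry, the only obstruction other than escape to infinity is vanishing (Theorem \ref{teo:comp}). For domains which are periodic under an amenable group, vanishing can be excluded in general exactly when the group has growth of degree $d<2(N-1)$ (Theorem \ref{teo:group}). Thus $\R^N$ lies below the threshold if $N\ge3$, while the plane lies on it. Existence in the plane rests on a numerical inequality, and it fails on some doubly periodic surfaces.

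We follow the scheme of Lions \cite{Lions}, as \cite{BM} does. Concentration is excluded by a variant of the harmonic transplantation of \cite{Fl,Lin}. In place of a Green function we use the capacitary potential of a level set of the concentrating function itself, so nothing needs to be known about the boundary or the concentration point. Vanishing is excluded by localizing an almost optimal function for $\lambda_1$, an idea that goes back to Lieb \cite{Lieb}. The role of the planar Gagliardo--Nirenberg constant was recognized in \cite{Is}. The counterexamples are coverings built from expander graphs.

Section one contains the compactness theorem, section two the results for Euclidean domains, and section three the threshold for periodic manifolds.

\section{Compactness of maximizing sequences}
In this section $M$ is a complete connected $N$-dimensional Riemannian manifold with \emph{bounded geometry}, that is, bounded sectional curvature and positive injectivity radius. Functions in $W^{1,N}_0(\Omega)$ are extended by zero. By Fatou's lemma, $S(\Omega)$ can be computed on nonnegative Lipschitz functions with compact support in $\Omega$. We write
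$$N'=\frac N{N-1},\quad q=N+N',\quad\kappa=\alpha_N^{1/N'},\quad H=\sum_{j=1}^{N-1}\frac1j,\quad c_N=\frac{\alpha_N^{N-1}}{(N-1)!},$$
and we split $\Phi(t)=c_N|t|^N+\Psi(t)$. The series $\Psi$ has positive coefficients and starts with $|t|^q$. Therefore $\Psi(t)\ge c|t|^q$, $\Psi(t)\le C_T|t|^q$ for $|t|\le T$, and $\Psi(st)\ge s^q\Psi(t)$ for $s\ge1$. If $u\in W^{1,N}_0(\Omega)$ and $a=\|\nabla u\|_N^N\in(0,1]$, testing with $a^{-1/N}u$ gives
\begin{equation}\label{eq:hom}
J(u)\le a\,S(\Omega)-\big(a^{-\frac1{N-1}}-1\big)\int\Psi(u).
\end{equation}
In particular extremals satisfy $\|\nabla u\|_N=1$. One always has $S(\Omega)\ge c_N/\lambda_1(\Omega)$. Our first result says that strict inequality is enough for compactness.

\begin{teo}\label{teo:comp}
Let $\lambda,\delta>0$ and let $\Omega_k\subset M$ be open sets with
$$\lambda_1(\Omega_k)\ge\lambda,\qquad S(\Omega_k)\ge\frac{c_N}{\lambda_1(\Omega_k)}+\delta.$$
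Let $u_k$ be admissible in $\Omega_k$, with $S(\Omega_k)-J(u_k)\to0$. Then, along a subsequence:
\begin{enumerate}
\item There is $p>1$ such that $\displaystyle\sup_k\int_{\{|u_k|>1\}}\Phi(u_k)^p<\infty$.
\item There are points $x_k\in M$ such that
$$\lim_{R\to\infty}\limsup_{k\to\infty}\int_{M\setminus B_R(x_k)}\big(\Phi(u_k)+|\nabla u_k|^N\big)=0.$$
\end{enumerate}
\end{teo}

The proof relies on two classical one-dimensional results. Let $\mathcal G$ be the set of nondecreasing, locally absolutely continuous functions $g$ on $[0,\infty)$ with $g(0)=0$ and $\int_0^\infty(g')^N\le1$.

\begin{teo}[Moser \cite{Mo}; Carleson and Chang \cite{CC}]\label{teo:oned}
The integral $\int_0^\infty e^{g^{N'}-t}dt$ is bounded on $\mathcal G$. If $g_k\in\mathcal G$ and $\int_0^R(g_k')^N\to0$ for every $R>0$, then
$$\limsup_{k\to\infty}\int_0^\infty e^{g_k^{N'}-t}dt\le1+e^H.$$
\end{teo}

We pass to one dimension through the decreasing rearrangement $u^*(s)=\inf\{t \ge 0:|\{u>t\}|\le s\}$. The next lemma is of a well-known type; see \cite{MQ} for versions under weaker curvature assumptions.

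\begin{lemma}\label{lem:ps}
Let $\beta=\frac1{2N}$. There are $v_0\in(0,|M|)$ and $C_1>0$, depending only on $N$ and on the bounds for the geometry, with the following property. Put $\sigma(s)=s\,e^{C_1s^\beta}$. For $0\le u\in W^{1,N}(M)$ and $0<v\le v_0$, the function $g$ defined by
$$g\Big(\log\frac{\sigma(v)}{\sigma(s)}\Big)=\kappa\,u^*(s),\qquad0<s\le v,$$
is locally absolutely continuous on $[0,\infty)$ and satisfies
$$\int_0^\infty(g')^N\le\int_{\{u>u^*(v)\}}|\nabla u|^N.$$
\end{lemma}
\begin{proof}
For small $r$ there is a Lipschitz partition of unity $\{\chi_i\}$ with $\sum|\nabla\chi_i|\le C/r$, supported in balls on which normal coordinates are $(1+Cr)$-bi-Lipschitz. Let $E$ be a set of finite perimeter. Applying the sharp Euclidean inequality $\kappa\|f\|_{N'}\le|Df|(\R^N)$ to each $\chi_i1_E$ and summing, we get
$$\kappa|E|^{1/N'}\le(1+Cr)\big(\Per(E)+C|E|/r\big).$$
Take $r=|E|^\beta$. If $v_0$ is small and $C_1$ is large, then for $|E|=s\le v_0$
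$$\Per(E)^{N'}\ge\frac{\alpha_Ns}{1+C_1\beta s^\beta}=\alpha_N\frac{\sigma(s)}{\sigma'(s)}=:I(s)^{N'}.$$
By the P\'olya--Szeg\H o principle associated with this isoperimetric inequality, $u^*$ is locally absolutely continuous on $(0,v_0]$ and
$$\int_0^v|I\,(u^*)'|^Nds\le\int_{\{u>u^*(v)\}}|\nabla u|^N.$$
Since $I^N=\kappa^N(\sigma/\sigma')^{N-1}$, the left-hand side equals $\int_0^\infty(g')^N$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $u\ge0$ be admissible, $0<v\le v_0$ and $\ell=u^*(v)$. Let $T>0$ satisfy
$$(\kappa\ell)^NT^{1-N}\le\|\nabla\min(u,\ell)\|_N^N.$$
Then there is $g\in\mathcal G$, with $g(t)=\kappa\ell t/T$ on $[0,T]$, such that
$$\int_{\{u>\ell\}}e^{\alpha_Nu^{N'}}\le\sigma(v)e^T\int_T^\infty e^{g^{N'}-t}dt.$$
\end{lemma}
\begin{proof}
On $[T,\infty)$ let $g$ be the function of Lemma \ref{lem:ps}, shifted by $T$. The energies of the two pieces of $g$ add up to at most $\|\nabla u\|_N^N$. The left-hand side is at most $\int_0^ve^{\alpha_N(u^*)^{N'}}ds$. We conclude by the substitution $\sigma(s)=\sigma(v)e^{T-t}$, using $\sigma'\ge1$.
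\end{proof}

For $r=N$ the following corollary recovers the finiteness theorem of \cite{BM}; compare also \cite{MQ}.

\begin{cor}\label{cor:finite}
Let $r\in\{N,q\}$, and suppose that $\|f\|_r\le K\|\nabla f\|_N$ for all $f\in W^{1,N}_0(\Omega)$. Then admissible functions satisfy $\int\Phi(u)\le C$ if $r=N$, and $\int\Psi(u)\le C$ if $r=q$. The constant $C$ depends only on $N,K,v_0,C_1$.
\end{cor}
\begin{proof}
Let $u\ge0$ and $\ell=u^*(v_0)$. Since $|\{u\ge\ell\}|\ge v_0$, we have
$$\ell\,v_0^{1/r}\le K\|\nabla\min(u,\ell)\|_N\le K.$$
So Lemma \ref{lem:glue} applies with $T^{N-1}=(\kappa K)^Nv_0^{-N/r}$, and Theorem \ref{teo:oned} bounds the integral over $\{u>\ell\}$. On $\{u\le\ell\}$ we have $\Phi(u)\le Cu^N$ and $\Psi(u)\le Cu^q$.
\end{proof}

Next we need a function which exceeds the Carleson--Chang level even after small errors in the measure. It is a smooth version of the test functions in \cite{dFOR,Li2}. Put $F(s)=\Phi(s/\kappa)$.

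\begin{lemma}\label{lem:test}
For any $C,t_0>0$ there is a bounded smooth Lipschitz function $f\in\mathcal G$ with
$$\int_{t_0}^\infty F(f(t))\,\big(1-Ce^{-\beta t}\big)_+\,e^{-t}dt>e^H.$$
\end{lemma}
\begin{proof}
Let $n=N-1$, let $L$ be large, and put $y=e^{(t-L)/n}$, $y_0=e^{-L/n}$ and
$$\psi(t)=\int_0^t\frac{ds}{1+e^{(s-L)/n}}=t-n\log\frac{1+y}{1+y_0}.$$
From $\frac1{y(1+y)^N}=\frac1{y(1+y)}-\sum_{j=2}^N\frac1{(1+y)^j}$ we find
$$a:=\int_0^\infty(\psi')^Ndt=n\int_{y_0}^\infty\frac{dy}{y(1+y)^N}=L-nH+O(y_0).$$
Let $f=a^{-1/N}\psi\in\mathcal G$. Young's inequality gives $f^{N'}\ge N'\psi-a/n$, hence
$$f^{N'}-t\ge\log y-N\log(1+y)+H-O(y_0).$$
Since $dt=n\,dy/y$, it follows that
$$\int_{L/2}^\infty e^{f^{N'}-t}dt\ge e^{H-O(y_0)}\big(1+e^{-\frac L{2n}}\big)^{-n}.$$
By H\"older's inequality $f^{N'}\le t$, so the terms removed from the exponential contribute $O(e^{-L/4})$ on $[L/2,\infty)$. This half-line therefore contributes at least $e^H-O(e^{-cL})$ to the integral in the statement, for some $c>0$.

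Now fix $t_1\ge\max(t_0,1)$ with $Ce^{-\beta t_1}\le\frac12$. On $[t_1,t_1+1]$ we have $\psi\ge\frac12$, so $F(f)\ge f^N/n!\ge c/L$. The whole integral is then at least $e^H+c'/L-O(e^{-cL})$, with $c'>0$ independent of $L$. This exceeds $e^H$ for large $L$.
\end{proof}

We can now show that a concentrating sequence is never maximizing, even if the domain varies along the sequence.

\begin{prop}\label{prop:conc}
Let $\lambda_1(\Omega_k)\ge\lambda>0$ and let $u_k\ge0$ be admissible in $\Omega_k$. If $\|\nabla\min(u_k,1)\|_N\to0$ and $J(u_k)\to J_*>0$, then $\liminf S(\Omega_k)>J_*$.
\end{prop}
\begin{proof}
By Poincar\'e's inequality $\min(u_k,1)\to0$ in $L^N$. Thus $\int_{\{u_k\le1\}}\Phi(u_k)\to0$, and $K_k=\{u_k\ge1\}$ has measure $v_k\to0$. For large $k$ we have $v_k>0$ because $J_*>0$, and $u_k^*(v_k)=1$ by the continuity of $u_k^*$.

Let $h_k$ minimize $\|\nabla h\|_N$ among the functions $h\in W^{1,N}_0(\Omega_k)$ with $h\ge1$ a.e.\ on $K_k$. The minimizer exists by Poincar\'e's inequality, and $0\le h_k\le1$. Define $T_k$ and $A_k$ by
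$$\kappa^NT_k^{1-N}=\|\nabla h_k\|_N^N,\qquad A_k=\sigma(v_k)e^{T_k}.$$
Since $\min(u_k,1)$ is a competitor, $\|\nabla h_k\|_N\le\|\nabla\min(u_k,1)\|_N$. Hence $T_k\to\infty$, and Lemma \ref{lem:glue} applies with $v=v_k$ and $T=T_k$. The resulting functions $g_k$ satisfy the hypothesis of Theorem \ref{teo:oned}, and $\int_0^{T_k}e^{g_k^{N'}-t}dt\ge1-e^{-T_k}$. We obtain $J(u_k)\le o(1)+A_k(e^H+o(1))$, that is,
\begin{equation}\label{eq:A}
\liminf A_k\ge A:=e^{-H}J_*.
\end{equation}

We now build a better function from $h_k$. If $\phi\in C^1([0,1])$ vanishes at $0$ and $1$, then $h_k+s\phi(h_k)$ is a competitor for every $s\in\R$. So $\int\phi'(h_k)|\nabla h_k|^N=0$. This says that the image of the measure $|\nabla h_k|^N$ under $h_k$ is a multiple of Lebesgue measure on $[0,1]$. Consequently, for every Lipschitz $f$ with $f(0)=0$,
\begin{equation}\label{eq:transp}
\big\|\nabla\big(\kappa^{-1}f(T_kh_k)\big)\big\|_N^N=\int_0^{T_k}|f'|^N.
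\end{equation}

Let $0<t<T_k$ and $\mu_k(t)=|\{T_kh_k>t\}|$, and suppose that $\mu_k(t)\le v_0$. We apply Lemma \ref{lem:ps} to $\kappa^{-1}(T_kh_k-t)_+$ with $v=\mu_k(t)$. The corresponding $g$ vanishes at $0$ and equals $T_k-t$ at $\tau=\log(\sigma(\mu_k(t))/\sigma(v_k))$. By \eqref{eq:transp} its energy is at most $T_k-t$. H\"older's inequality gives $T_k-t\le\tau^{1/N'}(T_k-t)^{1/N}$, so $\tau\ge T_k-t$. In all cases, therefore,
$$\mu_k(t)\ge m(A_ke^{-t}),\qquad\text{where }m(s)=\min\{v_0,\sigma^{-1}(s)\}.$$

The function $m$ is nondecreasing and Lipschitz. Moreover there are $C,t_0$ such that $m'(Ae^{-t})\ge1-Ce^{-\beta t}$ for $t\ge t_0$. Let $f$ be given by Lemma \ref{lem:test}. By \eqref{eq:transp} the function $\kappa^{-1}f(T_kh_k)$ is admissible, so
$$S(\Omega_k)\ge\int_0^{T_k}\mu_k(t)\,(F\circ f)'(t)\,dt.$$
Fatou's lemma, \eqref{eq:A} and an integration by parts give
\begin{align*}
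\liminf S(\Omega_k)&\ge\int_0^\infty m(Ae^{-t})(F\circ f)'(t)\,dt\\
&=A\int_0^\infty F(f(t))\,m'(Ae^{-t})\,e^{-t}dt>Ae^H=J_*.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:comp}]
We may assume $u_k\ge0$. By Corollary \ref{cor:finite} the numbers $S_k=S(\Omega_k)$ are bounded, so we may also assume that they converge. The limit is at least $\delta$.

\emph{Step 1: no concentration.} By Proposition \ref{prop:conc}, along a subsequence $\|\nabla\min(u_k,1)\|_N^N\ge\theta$ for some $\theta\in(0,1)$. Then $(1-\theta)^{-1/N}(u_k-1)_+$ is admissible, and $|\{u_k>1\}|\le1/\lambda$. Corollary \ref{cor:finite} gives
$$\int_{\{u_k>1\}}\exp\Big(\alpha_N(1-\theta)^{-\frac1{N-1}}(u_k-1)^{N'}\Big)\le C.$$
Since $s^{N'}\le(1+\eps)(s-1)^{N'}+C_\eps$ for $s\ge1$, the first assertion follows.

\emph{Step 2: no vanishing.} We have $\int\Psi(u_k)\ge J(u_k)-c_N/\lambda_1(\Omega_k)\ge\delta-o(1)$. By Step 1, $\int_{\{u_k>T\}}\Psi(u_k)\le\delta/2$ for some $T$ independent of $k$. Hence $\|u_k\|_q\ge c>0$ for large $k$. Cover $M$ by balls $B_i$ of a fixed small radius with bounded overlap. The Sobolev inequality on these balls gives
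$$\|u_k\|_q^q\le C\sup_i\|u_k\|_{L^q(B_i)}^{q-N}\,\|u_k\|_{W^{1,N}}^N.$$
So there are points $x_k$ and $c_1>0$ with $\int_{B_1(x_k)}\Psi(u_k)\ge c_1$.

\emph{Step 3: no dichotomy.} Fix a large integer $n$ and let $\rho=\dist(\cdot,x_k)$. For some $j\in\{1,\dots,n\}$, depending on $k$, the integral of $|\nabla u_k|^N+\Phi(u_k)$ over $\{|\rho-2j|<1\}$ is at most $C/n$. Put
$$w_1=\min\{1,(2j-\rho)_+\}\,u_k,\qquad w_2=\min\{1,(\rho-2j)_+\}\,u_k,$$
and $a_i=\|\nabla w_i\|_N^N$. Then
$$a_1+a_2\le1+\frac Cn,\qquad J(u_k)\le J(w_1)+J(w_2)+\frac Cn,\qquad\int\Psi(w_1)\ge c_1.$$
We claim that $a_2\le C/n+o(1)$ as $k\to\infty$. This is clear if $a_1\ge1$. If $a_1<1$, then \eqref{eq:hom} gives $a_1\ge c_1/S_k$, so $a_2\le1$ when $n$ is large. Applying \eqref{eq:hom} to $w_1$ and $w_2$, we get
$$S_k-o(1)\le(a_1+a_2)S_k-\big(a_1^{-\frac1{N-1}}-1\big)c_1+\frac Cn.$$
Thus $1-a_1\le C/n+o(1)$, and the claim follows. Finally $J(w_2)\le a_2S_k$ and $w_2=u_k$ outside $B_{2n+1}(x_k)$. This proves the second assertion.
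\end{proof}

\begin{cor}\label{cor:bdd}
In Theorem \ref{teo:comp}, suppose that $\Omega_k=\Omega$ for all $k$ and that $(x_k)$ is bounded. Then a subsequence of $(u_k)$ converges in $W^{1,N}_0(\Omega)$ to an extremal.
\end{cor}
\begin{proof}
A subsequence converges weakly and a.e.\ to an admissible $u$. By the two assertions of the theorem and Vitali's theorem, $\Phi(u_k)\to\Phi(u)$ in $L^1$. So $u$ is an extremal and $\|\nabla u\|_N=1$. The convergence is then strong, by uniform convexity.
\end{proof}

\section{Extremals on unbounded Euclidean domains}
In $\R^N$ the strict inequality required by Theorem \ref{teo:comp} always holds. This leads to the following result.

\begin{teo}\label{teo:eucl}
Let $N\ge2$ and let $\Omega\subset\R^N$ be an open set with $\lambda_1(\Omega)>0$.
\begin{enumerate}
\item For every maximizing sequence $(u_k)$ there are $x_k\in\R^N$ and $u\in W^{1,N}(\R^N)$ such that, along a subsequence,
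$$u_k(\cdot+x_k)\to u\ \text{ in }L^N(\R^N),\qquad\Phi(u_k(\cdot+x_k))\to\Phi(u)\ \text{ in }L^1(\R^N).$$
\item Every extremal satisfies $\|u\|_\infty\le C(N)$, with $C(N)$ independent of $\Omega$.
\end{enumerate}
\end{teo}

We call $\Omega\subset\R^N$ \emph{periodic} if it is invariant under a group of isometries and is covered by the images of one compact set under this group. Examples are slabs, cylinders $\R^j\times\omega$ with $\omega$ bounded, helical tubes and periodically perforated sets. We call $\Omega$ \emph{Steiner symmetric} if, for each $i$, every line parallel to the $x_i$-axis meets $\Omega$ in a possibly empty interval symmetric about $\{x_i=0\}$. We also set
$$S_\infty(\Omega)=\lim_{R\to\infty}S\big(\Omega\setminus\overline{B_R(0)}\big),\qquad S(\emptyset)=0.$$

\begin{teo}\label{teo:exist}
Let $N\ge2$ and let $\Omega\subset\R^N$ be an open set with $\lambda_1(\Omega)>0$.
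\begin{enumerate}
\item If $\Omega$ is periodic, it has an extremal.
\item If $\Omega$ is Steiner symmetric, it has an extremal.
\item All maximizing sequences are relatively compact in $W^{1,N}_0(\Omega)$ if and only if $S(\Omega)>S_\infty(\Omega)$.
\item If $\Omega$ contains a periodic open set $\Omega_0$ and $\Omega\setminus\Omega_0$ is bounded, then $\Omega$ has an extremal.
\item If $\Omega$ is convex, it has an extremal if and only if, up to a rotation, $\Omega=\R^j\times\omega$ with $0\le j<N$ and $\omega\subset\R^{N-j}$ bounded.
\end{enumerate}
\end{teo}

We shall use the elementary two-sided estimate (see e.g.\ \cite{PTT})
\begin{equation}\label{eq:R}
\mathcal R(a,b):=|a+b|^N-|a|^N-N|a|^{N-2}a\cdot b\ \asymp\ |b|^N+|a|^{N-2}|b|^2
\end{equation}
for $a,b\in\R^N$, with constants depending only on $N$. The first part of the next proposition is stated on manifolds, in view of the last section.

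\begin{prop}\label{prop:van}
\begin{enumerate}
\item Let $M$ have bounded geometry, and suppose that $|B_r(x)|\asymp r^d$ uniformly for $x\in M$ and $r\ge1$, where $d<2(N-1)$. For every $\lambda>0$ there is $\delta>0$ such that $S(\Omega)\ge c_N/\lambda+\delta$ whenever $\Omega\subset M$ and $\lambda_1(\Omega)=\lambda$.
\item For every $N\ge2$ there is $\delta_N>0$ such that $\lambda_1(\Omega)S(\Omega)\ge c_N+\delta_N$ for all open sets $\Omega\subset\R^N$ with $\lambda_1(\Omega)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $L\ge2$ and let $\{y_i\}$ be a maximal $L$-separated set. Put
$$\chi_i=\min\big\{1,(2-\dist(\cdot,y_i)/L)_+\big\},\qquad\eta_i=\chi_i\Big(\sum_j\chi_j^N\Big)^{-1/N}.$$
By the growth assumption the supports have overlap bounded independently of $L$. Hence $|\nabla\eta_i|\le C/L$. Also $\sum\eta_i^N=1$, so $\sum\eta_i^{N-1}\nabla\eta_i=0$.

Choose $\vp\in C_c^\infty(\Omega)$ with $\|\vp\|_N=1$ and $\|\nabla\vp\|_N^N\le\lambda+L^{-2}$. When we expand $|\nabla(\eta_i\vp)|^N$ and sum over $i$, the terms linear in $\nabla\eta_i$ cancel. By \eqref{eq:R} and H\"older's inequality,
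$$\sum_i\|\nabla(\eta_i\vp)\|_N^N=\|\nabla\vp\|_N^N+\sum_i\int\mathcal R(\eta_i\nabla\vp,\vp\nabla\eta_i)\le\lambda+CL^{-2},$$
with $C$ depending only on $M$ and $\lambda$. Since $\sum\|\eta_i\vp\|_N^N=1$, a multiple $u$ of some $\eta_i\vp$ satisfies $\|\nabla u\|_N=1$ and $\|u\|_N^N\ge(\lambda+CL^{-2})^{-1}$. Its support has measure at most $CL^d$, so $\|u\|_q^q\ge cL^{-d/(N-1)}$ by H\"older's inequality. Therefore
$$S(\Omega)\ge\frac{c_N}\lambda-CL^{-2}+cL^{-\frac d{N-1}}.$$
It remains to fix $L$ large.

2. The product $\lambda_1S$ is invariant under dilations. For $N\ge3$ we have $N<2(N-1)$, so the claim follows from the first part.

Let $N=2$. Take $\vp\in C_c^\infty(\Omega)$ with $\|\vp\|_2=1$, and put $\mu=\|\nabla\vp\|_2^2$. The function $\eta_0=(1+|x|^2)^{-2}$ satisfies
$$\|\eta_0\|_2^2=\frac\pi3,\qquad\|\nabla\eta_0\|_2^2=\frac{4\pi}5,\qquad\|\eta_0\|_4^4=\frac\pi7.$$
For each $\tau>0$, a multiple $\eta$ of a dilate of $\eta_0$ therefore has
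$$\|\eta\|_2=1,\qquad\|\nabla\eta\|_2^2=\tau,\qquad b:=\|\eta\|_4^4=\frac{15\tau}{28\pi}.$$
Let $\eta_y=\eta(\cdot-y)$, $w_y=\eta_y\vp$ and $c=(\mu+\tau)^{-1}$. We test with $u=w_y/\|\nabla w_y\|_2$, using $\Phi(u)\ge4\pi u^2+8\pi^2u^4$ and $u^4\ge2c\eta_y^2u^2-c^2\eta_y^4$. This gives
$$\big(S(\Omega)+8\pi^2c^2b\big)\|\nabla w_y\|_2^2\ge4\pi\|w_y\|_2^2+16\pi^2c\int\eta_y^4\vp^2.$$
Now integrate over $y\in\R^2$. Since $\int\eta\nabla\eta=0$, we have $\int\|\nabla w_y\|_2^2\,dy=\mu+\tau$. Hence
$$S(\Omega)\ge4\pi c+8\pi^2c^2b=\frac{4\pi}{\mu+\tau}\Big(1+\frac{15}{14}\,\frac\tau{\mu+\tau}\Big).$$
For $\tau=\mu/29$ the right-hand side is $\frac{841}{840}\cdot\frac{4\pi}\mu$. We let $\mu\to\lambda_1(\Omega)$ and recall that $c_2=4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:eucl}]
1. By Proposition \ref{prop:van}, Theorem \ref{teo:comp} applies. The translates $u_k(\cdot+x_k)$ are bounded in $W^{1,N}(\R^N)$, so a subsequence converges a.e.\ to some $u \in W^{1,N}(\R^N)$. Vitali's theorem gives both convergences, because $c_N|t|^N\le\Phi(t)$.

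2. If the claim fails, there are extremals $u_k\ge0$ on open sets $\Omega_k$ with $\|u_k\|_\infty\ge k$. After dilations we may assume $\lambda_1(\Omega_k)=1$. By Proposition \ref{prop:van}, Theorem \ref{teo:comp} applies again. Thus, along a subsequence, $\Phi'(u_k)$ is bounded in $L^{r}(\{u_k>1\})$ for some $r>1$. The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
-\Delta_Nu_k=\theta_k\Phi'(u_k)\ \text{ in }\Omega_k,\qquad\theta_k^{-1}=\int u_k\Phi'(u_k)\ge NS(\Omega_k)\ge Nc_N.
\end{equation}
For $s\ge1$ let $w=(u_k-s)_+$ and $\mu(s)=|\{u_k>s\}|\le1$. Testing with $w$ and using the Sobolev inequality, we get
$$\|\nabla w\|_N^N\le C\|w\|_{r'}\le C\mu(s)^{1/r'}\|\nabla w\|_N.$$
Therefore, for $s'>s$,
$$(s'-s)\mu(s')\le\|w\|_1\le C\mu(s)\|\nabla w\|_N\le C\mu(s)^{1+\frac1{r'(N-1)}}.$$
Stampacchia's iteration gives $\mu(s)=0$ for some $s$ independent of $k$, a contradiction.
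\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:exist}]
Let $(u_k)$ be a maximizing sequence. By Proposition \ref{prop:van} we can take points $x_k$ as in Theorem \ref{teo:comp}.

1. The points $x_k$ stay at bounded distance from $\Omega$. Composing $u_k$ with symmetries of $\Omega$, we can make $(x_k)$ bounded. Corollary \ref{cor:bdd} applies.

2. Take $u_k$ nonnegative, Lipschitz and compactly supported in $\Omega$, and perform the $N$ Steiner symmetrizations in turn. This keeps the support in $\Omega$, preserves $J$ and does not increase $\|\nabla u_k\|_N$. So we may assume $u_k(x)=u_k(-x)$. For a fixed large $R$ and all large $k$, each of the balls $B_R(\pm x_k)$ carries more than half of $J(u_k)$. These balls must intersect, so $(x_k)$ is bounded.

3. If $S(\Omega)=S_\infty(\Omega)$, some maximizing sequence converges weakly to zero, and it is not relatively compact. Conversely, by Corollary \ref{cor:bdd} it is enough to show that $|x_k|\to\infty$ implies $S(\Omega)\le S_\infty(\Omega)$. Let $u$ be the limit in Theorem \ref{teo:eucl}, and let $\chi_R=(1-|x|/R)_+$. The functions
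$$(1+C/R)^{-1}\chi_R(\cdot-x_k)\,u_k,\qquad C=\lambda_1(\Omega)^{-1/N},$$
are admissible, and their supports tend to infinity. By Fatou's lemma $S_\infty(\Omega)\ge J((1+C/R)^{-1}\chi_Ru)$. Letting $R\to\infty$ gives $S_\infty(\Omega)\ge J(u)=S(\Omega)$.

4. We have $S_\infty(\Omega)\le S(\Omega_0)\le S(\Omega)$. If the last inequality is strict, we use part 3. Otherwise an extremal for $\Omega_0$ is an extremal for $\Omega$.

5. Let $\mathcal C=\{e:\Omega+e\subset\Omega\}$ be the recession cone of $\Omega$. If $\mathcal C$ is a subspace, then $\Omega$ is the product of $\mathcal C$ and a bounded set, and part 1 applies.

Otherwise there is $e\in\mathcal C$ with $-e\notin\mathcal C$. The sets $\Omega-ne$ increase with $n$ to a convex open set $\widetilde\Omega\ne\Omega$. Each compact subset of $\widetilde\Omega$ lies in one of them, so $S(\widetilde\Omega)=S(\Omega)$. An extremal $u\ge0$ for $\Omega$ would thus be an extremal for $\widetilde\Omega$. By \eqref{eq:EL} it would be a nonnegative supersolution for the $N$-Laplacian in $\widetilde\Omega$. But it vanishes on the nonempty open set $\widetilde\Omega\setminus\overline\Omega$, and this contradicts the weak Harnack inequality \cite{Tr2}.
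\end{proof}

\section{Extremals on periodic manifolds}
Let $\Gamma$ be a finitely generated group. A \emph{$\Gamma$-periodic domain} is a nonempty $\Gamma$-invariant open subset of a connected Riemannian manifold on which $\Gamma$ acts by isometries, properly discontinuously and with compact quotient. We show that the bound on $d$ in Proposition \ref{prop:van} is the exact threshold for existence.

\begin{teo}\label{teo:group}
Let $N\ge2$ and let $\Gamma$ be a finitely generated group.
\begin{enumerate}
\item If $\Gamma$ has polynomial growth of degree $d<2(N-1)$, then every $N$-dimensional $\Gamma$-periodic domain with $\lambda_1>0$ has an extremal.
\item If $\Gamma$ is amenable and does not have such growth, then there is a smooth connected $N$-dimensional $\Gamma$-periodic domain $\Omega$ with $\lambda_1(\Omega)>0$ and $S(\Omega)=c_N/\lambda_1(\Omega)$ which has no extremal.
\end{enumerate}
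\end{teo}

\begin{oss}
The second part applies to $\Gamma=\mathbb Z^d$ with $d\ge2(N-1)$. In particular some doubly periodic surfaces with boundary have no extremal, in contrast with Theorem \ref{teo:exist}. An influence of large-scale dimension on existence is also known for Schr\"odinger ground states on periodic graphs \cite{ADST}.
\end{oss}

We need some facts about groups. Let $V(n)$ be the growth function of $\Gamma$. If $\liminf V(n)/n^D<\infty$ for some $D$, then $\Gamma$ is virtually nilpotent \cite{Gr,DW}, and $V(n)\asymp n^d$ for an integer $d$ \cite{Ba}. So in the second part of the theorem $V(n)\ge cn^d$ with $d=2(N-1)$.

This lower bound implies $\|f\|_{d/(d-1)}\le C\sum_{\gamma\sim\gamma'}|f_\gamma-f_{\gamma'}|$ for finitely supported $f$, the sum being over the edges of a Cayley graph \cite{CS}. Applying this to powers of $f$ and using H\"older's inequality, one gets for $f\ge0$
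$$\sum f^{2+4/d}\le C\sum_{\gamma\sim\gamma'}|f_\gamma-f_{\gamma'}|^2\Big(\sum f^2\Big)^{2/d}.$$
With $f=a^{N/2}$ and $d=2(N-1)$ this becomes
\begin{equation}\label{eq:GN}
\sum_\gamma a_\gamma^q\le C\sum_{\gamma\sim\gamma'}\big|a_\gamma^{N/2}-a_{\gamma'}^{N/2}\big|^2\Big(\sum_\gamma a_\gamma^N\Big)^{\frac1{N-1}}.
\end{equation}

We also use Margulis' expanders \cite{Lu}. These are arbitrarily large finite groups $G$, with a fixed number of generators, in which every set $E$ with $|E|\le|G|/2$ has at least $c|E|$ boundary edges. Here $c>0$ is independent of $G$. Apply this to the level sets of $f^N$ and use H\"older's inequality. The result is
\begin{equation}\label{eq:exp}
\sum_{g}f_g^N\le C\sum_{g\sim g'}|f_g-f_{g'}|^N\qquad\text{if $f\ge0$ vanishes on at least half of $G$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:group}, part 1]
The ambient manifold has bounded geometry. By the Milnor--\v Svarc lemma, $|B_r(x)|\asymp r^d$ for $r\ge1$. So Proposition \ref{prop:van} and Theorem \ref{teo:comp} apply. Acting by $\Gamma$ we make $(x_k)$ bounded, and we conclude by Corollary \ref{cor:bdd}.
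\end{proof}

For the second part we construct the domain as follows. Let $G$ be one of the expanders. The group $\Lambda=\Gamma\times G$ is generated by the generators of its two factors, and their number $r$ does not depend on $G$. Let $P$ be the sphere $\mathbb S^N$ minus $2r$ round open balls with disjoint closures. Gluing the boundary spheres in pairs by M\"obius maps gives a closed, locally conformally flat manifold $X$ (a Schottky manifold). We fix a smooth metric in its conformal class. Gluing copies $P_h$ of $P$, $h\in\Lambda$, along the edges of the Cayley graph gives a connected Riemannian covering $M\to X$ with group $\Lambda$. The bounds for the geometry of $M$ do not depend on $G$.

Fix two disjoint small closed balls $B,B'$ in the interior of $P$. Let $D$ be a closed ball concentric with $B'$, of at most half its radius, and let $\Omega\subset M$ be the preimage of $X\setminus D$. This is a smooth connected $\Gamma$-periodic domain. We shall first take $D$ small and then $G$ large. \emph{In the rest of this section $C$ is independent of $D$ and $G$, and $C_D$ is independent of $G$.}

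Let $\eps=\lambda_1(X\setminus D)>0$. Points have zero $N$-capacity, so $\eps\to0$ as $D$ shrinks. Let $\vp$ be the first eigenfunction:
$$-\Delta_N\vp=\eps\vp^{N-1},\qquad\vp>0\ \text{ in }X\setminus D,\qquad\|\vp\|_{L^N(X)}=1.$$
It is $C^1$ in $X\setminus D$ \cite{To}. We extend it by zero on $D$ and lift it to $M$.

\begin{lemma}\label{lem:phi}
If $D$ is small, then $\vp\le C$ on $X$, $\vp\ge1/C$ on $X\setminus B'$, and
$$\int_{X\setminus B'}|\nabla\vp|^{2-N}\le C_D.$$
\end{lemma}
\begin{proof}
The upper bound follows from Moser's iteration, since $\eps\le1$. As $\|\nabla\vp\|_N^N=\eps$, the function $\vp$ is close to $|X|^{-1/N}$ in $L^N(X)$. The lower bound then follows from Harnack's inequality \cite{Tr2}.

The last assertion, which is in the spirit of \cite{DS}, is trivial for $N=2$. Let $N\ge3$. In a conformal chart $\vp$ solves a Euclidean equation $-\Delta_N\vp=f$, with $f>0$ of class $C^1$. It is classical that then $W=|\nabla\vp|^{(N-2)/2}\nabla\vp$ belongs to $W^{1,2}_{\rm loc}$; see \cite{BS}. Hence, almost everywhere,
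$$f=\big|\dive\big(|W|^{1-2/N}W\big)\big|\le C|\nabla\vp|^{(N-2)/2}|DW|.$$
So $|\nabla\vp|^{2-N}\le Cf^{-2}|DW|^2$ is locally integrable in $X\setminus D$.
\end{proof}

Put $Q(u)=\|\nabla u\|_N^N-\eps\|u\|_N^N$. If $\zeta$ is Lipschitz with compact support in $M$, testing the equation for $\vp$ with $\vp|\zeta|^N$ gives the ground state representation (cf.\ \cite{PTT})
\begin{equation}\label{eq:gs}
Q(\vp\zeta)=\int_\Omega\mathcal R(\zeta\nabla\vp,\vp\nabla\zeta)\ge0.
\end{equation}
In particular $\lambda_1(\Omega)\ge\eps$.

Given a finitely supported $b:\Lambda\to[0,\infty)$, we define a Lipschitz function $\tilde b$ on $M$. It equals $b_h$ on $P_h$, except in fixed collars of the gluing spheres, disjoint from the copies of $B$ and $B'$, where it interpolates linearly between the two adjacent values. Thus
$$\|\nabla\tilde b\|_N^N\le C\sum_{h\sim h'}|b_h-b_{h'}|^N.$$
If $b=1_E$, then \eqref{eq:gs} and \eqref{eq:R} give $Q(\vp\tilde b)\le C|\partial E|$, while $\|\vp\tilde b\|_N^N\ge|E|/C$. Since $\Lambda$ is amenable, $|\partial E|/|E|$ can be made arbitrarily small. Therefore
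\begin{equation}\label{eq:lambda}
\lambda_1(\Omega)=\eps.
\end{equation}

The main estimate is the following one. The point is that its constant does not depend on $\eps$.

\begin{lemma}\label{lem:key}
Let $D$ be small, and let $|G|$ be large depending on $D$. Then every admissible Lipschitz function $u\ge0$ with compact support in $\Omega$ satisfies
$$\sum_{h\in\Lambda}\|u\|_{W^{1,N}(P_h)}^q\le C\,Q(u).$$
\end{lemma}
\begin{proof}
Write $u=\vp\eta$ and $Q=Q(u)\in[0,1]$. By \eqref{eq:gs} and \eqref{eq:R},
\begin{equation}\label{eq:two}
\int\vp^N|\nabla\eta|^N+\int\vp^2|\nabla\vp|^{N-2}|\nabla\eta^{N/2}|^2\le CQ.
\end{equation}

\emph{Step 1: discretization.} Let $b_h$ be a median of $\eta$ on the copy of $B$ in $P_h$. Then $b_h^{N/2}$ is a median of $\eta^{N/2}$ there. For an edge $h\sim h'$, let $U$ consist of $P_h$ and $P_{h'}$, glued along the corresponding sphere, with the two copies of $B'$ removed. The $L^1$ Poincar\'e inequality on $U$ gives
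$$|b_h-b_{h'}|\le C\int_U|\nabla\eta|,\qquad\big|b_h^{N/2}-b_{h'}^{N/2}\big|\le C\int_U|\nabla\eta^{N/2}|.$$
By H\"older's inequality, Lemma \ref{lem:phi} and \eqref{eq:two},
\begin{equation}\label{eq:disc}
\sum_{h\sim h'}|b_h-b_{h'}|^N\le CQ,\qquad\sum_{h\sim h'}\big|b_h^{N/2}-b_{h'}^{N/2}\big|^2\le C_DQ.
\end{equation}
Moreover $\sum b_h^N\le C\|u\|_N^N\le C/\eps$.

\emph{Step 2: the discrete estimate.} For $\gamma\in\Gamma$ put $a_\gamma=\big(|G|^{-1}\sum_gb_{\gamma,g}^N\big)^{1/N}$. By Chebyshev's inequality, $g\mapsto(b_{\gamma,g}-2a_\gamma)_+$ vanishes on at least half of $G$. So \eqref{eq:exp} and \eqref{eq:disc} give $\sum_{\gamma,g}(b_{\gamma,g}-2a_\gamma)_+^N\le CQ$. Since $q>N$ and $Q\le1$, it follows that
$$\sum_{\gamma,g}(b_{\gamma,g}-2a_\gamma)_+^q\le CQ.$$
On the other hand, the triangle inequality in $\ell^2(G)$ and Step 1 give
$$|G|\sum_{\gamma\sim\gamma'}\big|a_\gamma^{N/2}-a_{\gamma'}^{N/2}\big|^2\le C_DQ,\qquad\sum_\gamma a_\gamma^N\le\frac C{\eps|G|}.$$
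By \eqref{eq:GN}, $|G|\sum a_\gamma^q\le C_D|G|^{-1/(N-1)}Q$, which is at most $Q$ when $|G|$ is large. Altogether $\sum_hb_h^q\le CQ$. Since $\vp\le C$ and $\|\nabla\vp\|_{L^N(X)}\le1$, we conclude that
\begin{equation}\label{eq:main}
\sum_h\|\vp\tilde b\|_{W^{1,N}(P_h)}^q\le CQ.
\end{equation}

\emph{Step 3: the remainder.} Let $\zeta=\eta-\tilde b$ and $z=\vp\zeta=u-\vp\tilde b$. By \eqref{eq:two} and the first estimate in \eqref{eq:disc}, $\int\vp^N|\nabla\zeta|^N\le CQ$. Insert $\zeta\nabla\vp=\nabla z-\vp\nabla\zeta$ in the upper bound of \eqref{eq:R}. Then \eqref{eq:gs} and Young's inequality give
$$\|\nabla z\|_N^N-\eps\|z\|_N^N=Q(z)\le\tfrac12\|\nabla z\|_N^N+CQ.$$
Zero is a median of $z$ on each copy of $B$. Poincar\'e's inequality on each $P_h$ therefore gives $\|z\|_N\le C\|\nabla z\|_N$. For small $\eps$ we obtain $\|z\|_{W^{1,N}(M)}^N\le CQ$, and so
$$\sum_h\|z\|_{W^{1,N}(P_h)}^q\le(CQ)^{q/N}\le CQ.$$
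Together with \eqref{eq:main}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:group}, part 2]
Let $D$ and $G$ be as in Lemma \ref{lem:key}. We claim that every admissible $u$ satisfies
\begin{equation}\label{eq:final}
\int\Psi(u)\le C_*Q(u),
\end{equation}
with $C_*$ independent of $D$ and $G$. By density and Fatou's lemma, it suffices to consider $u$ as in Lemma \ref{lem:key}.

By Trudinger's inequality on $P$ and the homogeneity of $\Psi$, there is $\delta>0$ such that $\int_P\Psi(w)\le C\|w\|_{W^{1,N}(P)}^q$ whenever $\|w\|_{W^{1,N}(P)}\le\delta$. If $Q(u)$ is below a fixed constant $\delta_0>0$, then by Lemma \ref{lem:key} this applies on every $P_h$. Summing over $h$ gives \eqref{eq:final}.

Lemma \ref{lem:key} and the Sobolev inequality on $P$ also give $\|f\|_q\le C\|\nabla f\|_N$ for all $f\in W^{1,N}_0(\Omega)$. Corollary \ref{cor:finite} with $r=q$ then yields $\int\Psi(u)\le C$ for all admissible $u$. This proves \eqref{eq:final} when $Q(u)\ge\delta_0$.

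Now fix $D$ so small that also $2C_*\eps\le c_N$, and then fix $G$. For every admissible $u\ne0$,
$$J(u)=\frac{c_N}\eps\big(\|\nabla u\|_N^N-Q(u)\big)+\int\Psi(u)\le\frac{c_N}\eps-\int\Psi(u)<\frac{c_N}\eps.$$
By \eqref{eq:lambda}, $S(\Omega)\ge c_N/\eps$. Hence $S(\Omega)=c_N/\lambda_1(\Omega)$, and the supremum is not attained.
\end{proof}

Amenability was used only in \eqref{eq:lambda}, and we do not know whether the second part of Theorem \ref{teo:group} holds without it. For any group, Theorem \ref{teo:comp} and Corollary \ref{cor:bdd} give an extremal on a periodic domain as soon as $S(\Omega)>c_N/\lambda_1(\Omega)$. This includes hyperbolic space, where the problem of extremals was studied in \cite{MS2}, but we do not decide here in which dimensions the strict inequality holds there.

\end{document}
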